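\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\flow}{\operatorname{Flow}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}

\begin{document}

\title[Gibbs measures and global flows for radial NLW]{Invariant Gibbs Measures and Everywhere Defined Flows \\ for Radial NLW in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial wave equation $-\partial_t^2u+\Delta u=|u|^{p-1}u$ on $\R^d$, $d\geq3$. For $d=p=3$, S.~Xu constructed the infinite volume Gibbs measure and proved that it is invariant under a flow defined almost everywhere.

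We construct the measure for all $d\geq 3$ and $p>1$. For every energy-subcritical power, we show that it is invariant under a continuous global flow defined at \emph{every} point of a weighted H\"older space. The global existence proof is deterministic. The range of H\"older exponents is sharp and includes the scale-invariant exponent when that is positive.

For the remaining powers, none of these spaces admits a continuous flow. We still obtain stationary global solutions distributed according to the Gibbs measure, but we do not prove that they are unique.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix $d\geq3$ and $p>1$, and put $f(y)=|y|^{p-1}y$ and $F(y)=|y|^{p+1}/(p+1)$. This paper concerns the radial, defocusing nonlinear wave equation (NLW)
\begin{equation}\label{NLW}
\left\{\begin{array}{l}
-\partial_t^2u+\Delta u=f(u),\\
u:\R_t\times\R^d_x\to\R,\qquad u=u(t,r),\quad r=|x|,
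\end{array}\right.
\end{equation}
and its Gibbs measure, formally $Z^{-1}e^{-H}\,d(u,u_t)$, where
\[
H=\int_0^\infty\Big(F(u)+\tfrac12u_r^2+\tfrac12u_t^2\Big)r^{d-1}\,dr.
\]
For $d=p=3$, S.~Xu \cite{Xu} obtained this measure as a limit of Gibbs measures on large balls. Working with data for which $ru$ is locally $s$-H\"older, $\frac13<s<\frac12$, that paper shows that almost every datum has a global solution and that the measure is invariant. We extend this theorem to all $d\geq 3$ and all energy-subcritical powers, replace ``almost every'' by ``every'', and find the exact range of $s$.

The relevant exponents are
\[
m=\frac{d-1}2,\qquad s_c=m-\frac2{p-1},\qquad p_c=\frac{d+2}{d-2}.
\]
Note that $s_c<\frac12$ exactly when $p<p_c$.

\begin{defn}
For $0<s<1$ and a function $g$ on $[0,\infty)$, let
\[
[g]_{s,R}=\sup_{0\leq r'<r\leq R}\frac{|g(r)-g(r')|}{|r-r'|^s}.
\]
Let $X^s$ be the space of pairs $g=(g_0,g_1):[0,\infty)\to\R^2$ such that $g(0)=0$ and $|g(r)-g(r')|=o(|r-r'|^s)$ as $|r-r'|\to0$, uniformly on bounded intervals. We give $X^s$ the seminorms $[\,\cdot\,]_{s,R}$, $R>0$, and identify $g$ with the Cauchy datum
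\[
(u,u_t)=(r^{-m}g_0,\ r^{-m}\partial_rg_1).
\]
\end{defn}

This ``little H\"older'' space is a separable Fr\'echet space. By translation and mollification, $C_c^\infty((0,\infty))^2$ is dense in it. It contains every pair that vanishes at $0$ and is locally H\"older of some order greater than $s$. No condition is imposed at infinity. The scaling of \eqref{NLW} preserves the H\"older seminorm of order $s_c$.

We next describe the finite volume measures. In the variable $\tau(r)=r^{2-d}/(d-2)$ we have $\int u_r^2r^{d-1}\,dr=\int u_\tau^2\,d\tau$. The free measure $\mu_L$ on the ball of radius $L$, with Dirichlet boundary conditions, is therefore the law of
\begin{equation}\label{free}
g_0(r)=r^mB\big(\tau(r)-\tau(L)\big),\qquad g_1(r)=\tilde B(r),\qquad 0<r\leq L,
\end{equation}
where $B,\tilde B$ are independent Brownian motions. We extend $g$ as a constant for $r\geq L$. Let $f_n=\max(-n,\min(f,n))$ and $F_n(y)=\int_0^yf_n$, and define
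\begin{equation}\label{finitegibbs}
d\nu_{L,n}=\frac1{Z_{L,n}}\exp\Big(-\int_0^LF_n(u)\,r^{d-1}\,dr\Big)d\mu_L,\qquad \nu_L=\lim_{n\to\infty}\nu_{L,n}.
\end{equation}
If $p<p_c$, then $\E^{\mu_L}F(u(r))\lesssim r^{-(d-2)(p+1)/2}$ is integrable over the ball. In that case $\nu_L$ is the usual Gibbs measure, obtained by writing $F$ in place of $F_n$. For a measure $\nu$ on $X^s$, we write $\nu|_{[0,R]}$ for the law of $g|_{[0,R]}$.

Our main result follows. Solutions are understood as in Definition~\ref{solution}.

\begin{thm}\label{main}
Let $d\geq3$, $p>1$ and $0<s<\frac12$.
\begin{enumerate}
\item The limit in \eqref{finitegibbs} exists weakly on $X^s$. There is a unique Borel probability measure $\nu_\infty$ on $X^s$ such that $\nu_L|_{[0,R]}\to\nu_\infty|_{[0,R]}$ in total variation as $L\to\infty$, for each $R$.
\item If $s\geq s_c$, then every datum in $X^s$ has a unique global solution in $X^s$. These solutions define a continuous flow on $X^s$, which preserves $\nu_\infty$.
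\item If $s<s_c$, then there is no continuous flow on $X^s$ whose orbits solve \eqref{NLW}.
\item For every $p>1$ there is a stationary process whose paths are global solutions in $X^s$ and whose law at each time is $\nu_\infty$. In particular, $\nu_\infty$-almost every datum has a global solution.
\end{enumerate}
\end{thm}

Under $\nu_\infty$ the function $g_1$ is a Brownian motion, so $X^s$ does not carry the measure when $s\geq\frac12$. Hence some $X^s$ carries both the Gibbs measure and a continuous flow \emph{if and only if} $p<p_c$. When $d=p=3$, the process $g_0$ in \eqref{free} is a Brownian bridge, $\nu_\infty$ is the measure of \cite{Xu}, and part (2) applies to all $0<s<\frac12$.

\begin{rem}
For $p\geq p_c$ we do not decide whether the solutions in part (4) are determined by their initial data. Part (3) does not exclude a measurable flow defined almost everywhere.
\end{rem}

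\subsection{General Background}

The study of Gibbs measures for Hamiltonian PDE owes much to Lebowitz, Rose and Speer \cite{LRS} and to Bourgain \cite{Bou}, who used invariance in place of a conservation law to continue solutions. For radial NLW on the three dimensional ball, Burq and Tzvetkov \cite{BT} proved almost sure global existence for $p<4$, and de Suzzoni \cite{Suz} proved invariance for $p=3$. Bourgain and Bulut \cite{BB} extended almost sure global existence to all $p<5$. In these papers, as in \cite{Xu}, the global bounds come from an invariant measure and hold only outside a null set.

Recently Oh, Tolomeo, Tzvetkov and Wang \cite{OTTW} constructed a radial measure for $p=3$ on the unit ball in every dimension. For $d\geq4$ it is a subsequential limit and is singular with respect to the free measure.

In infinite volume, McKean and Vaninsky \cite{McV} treated one dimensional wave equations. Later work includes the renormalized wave equation on $\R^2$ \cite{OTWZ} and the quintic Schr\"odinger equation on $\R$ \cite{BS}. On $\mathbb T^3$, Bringmann, Deng, Nahmod and Yue \cite{BDNY} proved invariance for the renormalized cubic wave equation. These results concern measures different from the radial one.

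The closest deterministic results are due to Dodson \cite{Dod1,Dod2,Dod3}. He proved global well-posedness and scattering for radial data in the critical space $\dot H^{s_c+1/2}\times\dot H^{s_c-1/2}$ when $0<s_c<\frac12$, and when $d=p=3$. Gibbs samples are not locally in $H^{1/2}$, so these theorems do not reach them. For $0<s_c<\frac12$ the space $X^{s_c}$ contains both the Gibbs samples and Dodson's data. We make no claim about scattering. Another scale of non-Hilbert spaces for radial waves appears in \cite{DY}.

Several known ideas enter our proof. The use of H\"older spaces for this problem is from \cite{Xu}. We split the solution into a small rough solution $z$ and a more regular remainder $w$, as in \cite{GP,Dod1,Dod2}; this goes back to Bourgain's truncation method \cite{Bou2}. We estimate $w$ with the multiplier $r^\theta(\partial_t+\partial_r)$ of Dafermos and Rodnianski \cite{DR}, which Yang \cite{Yang} applied to defocusing equations; see also Shen \cite{Shen}. Its advantage here is that it involves only one null derivative of $w$, so $w$ need not have finite energy. When $p>3$, one error term must be integrated by parts, as in \cite{OP,SX,Dod2}. To do this with a H\"older norm alone, and at the endpoint, we mollify $z$ at a scale that depends on the value of $w$.

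Part (3) of Theorem~\ref{main} uses the small dispersion argument of Christ, Colliander and Tao \cite{CCT}. Part (4) uses the compactness method of \cite{AC,BTT}.

\subsection{Reformulation of Theorem~\ref{main}}\label{reform}

Set
\[
v=r^mu,\qquad\kappa=m(m-1)\geq0,\qquad a=m(p-1)=2+s_c(p-1).
\]
For $r>0$, equation \eqref{NLW} becomes
\begin{equation}\label{1DNLW}
\partial_t^2v-\partial_r^2v+\kappa r^{-2}v+r^{-a}f(v)=0.
\end{equation}
We record the velocity through its primitive $V=\int_0^r\partial_tv$. This replaces the nonlocal variable $|\partial_r|^{-1}\partial_tv$ used in \cite{Xu}.

\begin{defn}\label{solution}
A \emph{solution in $X^s$} on an interval $I$ is a curve $(v,V)\in C(I;X^s)$ such that \eqref{1DNLW} and $\partial_tv=\partial_rV$ hold in the sense of distributions in the interior of $I\times(0,\infty)$.
\end{defn}

Such a solution has no source at the origin. To see this, let $\chi_\eps(r)=\chi(r/\eps)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Since $|u|\lesssim r^{s-m}$ locally, every test function $\phi$ on $I\times\R^d$ satisfies
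\begin{equation}\label{removable}
\iint\big|u\,\big(\Delta(\chi_\eps\phi)-\chi_\eps\Delta\phi\big)\big|\,dx\,dt\lesssim\eps^{s-m-2+d}=\eps^{s+m-1}\to0.
\end{equation}
Thus \eqref{NLW} holds on all of $\R^d$, with $f(u)$ read as $\lim_{\eps\to 0}\chi_\eps f(u)$. If $s\geq s_c$, then $p(m-s)\leq m-s+2<d$. In that case $f(u)$ is locally integrable and no limit is needed.

Theorem~\ref{main} follows from the next three statements, proved in Sections~\ref{secgwp}, \ref{secmeasure} and \ref{secinv}. In each of them $0<s<\frac12$.

\begin{thm}\label{gwp}
\begin{enumerate}
\item Let $s\geq s_c$. Each $g\in X^s$ is the initial value of a solution $\flow(t,g)$ in $X^s$ on $\R$, which is unique on every interval containing $0$. Given $g$, $T$ and $R$, there is $C<\infty$ such that
\[
\sup_{|t|\leq T}\,[\flow(t,g)-\flow(t,\tilde g)]_{s,R}\leq C[g-\tilde g]_{s,R+T}
\]
whenever $[g-\tilde g]_{s,R+T}\leq1/C$.
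\item Let $s<s_c$. There are smooth data $g^j\to0$ in $X^s$ and positive times $t_j\to0$ such that every solution on $[0,t_j]$ with datum $g^j$ has $[v(t_j)]_{s,1}\geq j$.
\end{enumerate}
\end{thm}

\begin{thm}\label{measure}
The weak limits $\nu_L=\lim_n\nu_{L,n}$ and $\nu_\infty=\lim_L\nu_L$ exist on $X^s$, and
\begin{equation}\label{TV}
\big\|\nu_L|_{[0,R]}-\nu_\infty|_{[0,R]}\big\|_{TV}\leq C(R/L)^{(d-2)/2},\qquad L\geq2R.
\end{equation}
For $0<r_1<r_2$, the conditional law under $\nu_\infty$ of $u|_{[r_1,r_2]}$, given $u$ outside $(r_1,r_2)$, is that of a Brownian bridge in the variable $\tau$, reweighted by $\exp(-\int_{r_1}^{r_2}F(u)r^{d-1}dr)$.
\end{thm}

\begin{thm}\label{stationary}
There is a stationary process with one-time law $\nu_\infty$ whose paths are solutions in $X^s$ on $\R$. If $s\geq s_c$, then $\flow(t,\cdot)$ preserves $\nu_\infty$ for all $t\in\R$.
\end{thm}

\section{Global well-posedness in H\"older spaces}\label{secgwp}

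The equation is invariant under time reversal and under the scaling
\[
(v,V)(t,r)\mapsto\lambda^{-s_c}(v,V)(\lambda t,\lambda r).
\]
We may therefore work in the cones
\[
\Gamma_T=\{(t,r):0\leq t\leq T,\ r>0,\ t+r\leq1\},\qquad\Gamma=\Gamma_1.
\]
We write $\|w\|_\sigma=\sup r^{-\sigma}|w|$, the supremum being over the domain of $w$.

\subsection{Linear Estimates}

Let $0<\sigma<1$, and let $G$ be a measurable function on $[0,\infty)\times(0,\infty)$ with $\|G\|_{\sigma-2}<\infty$. Extend it by zero to $t<0$. Since $m+2\leq d$, the function $r^{-m}G$ is locally integrable on $\R^{1+d}$. We define $KG=r^mu$, where $u$ is the unique distribution that vanishes for $t<0$ and solves $(\partial_t^2-\Delta)u=r^{-m}G$.

\begin{lem}\label{linear}
Let $v=KG$. There is a function $V$, linear in $G$, with $\partial_tv=\partial_rV$, such that $v$ and $V$ vanish at $t=0$ and at $r=0$, and
\begin{align}
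|v(t,r)-v(t,r')|+|V(t,r)-V(t,r')|&\lesssim_\sigma\|G\|_{\sigma-2}\,|r-r'|^\sigma,\label{spaceholder}\\
|v(t,r)-v(t',r)|&\lesssim_\sigma\|G\|_{\sigma-2}\,|t-t'|^\sigma.\label{timeholder}
\end{align}
\end{lem}

\begin{proof}
Let $\cJ(x)=\sqrt x\,J_{m-1/2}(x)$, where $J_{m-1/2}$ is the Bessel function, and let $\cI(x)=\int_0^x\cJ$. Choose a real $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{N\in2^{\mathbb Z}}\beta(\lambda/N)^3=1$ for $\lambda>0$. For $\Phi\in\{\cJ,\cI\}$ put
\[
k_N^\Phi(t,r,\rho)=\int_0^\infty e^{it\lambda}\beta(\lambda/N)^3\,\Phi(\lambda r)\,\cJ(\lambda\rho)\,\frac{d\lambda}\lambda.
\]
Suppose first that $G$ is smooth and compactly supported in $[0,\infty)\times(0,\infty)$. The radial Fourier transform gives
\begin{equation}\label{kernel}
v(t,r)=\sum_N\int_0^t\!\!\int_0^\infty\im k_N^{\cJ}(t-t',r,\rho)\,G(t',\rho)\,d\rho\,dt'.
\end{equation}
The function $V=\int_0^r\partial_tv$ is given by the same formula with the kernel $\re k_N^{\cI}$.

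Let $\|\phi\|_A$ be the $L^1$ norm of the inverse Fourier transform of $\phi$. This norm is submultiplicative and is unchanged by dilation and modulation. For functions supported in $[\frac12,2]$ it is controlled by the $C^2$ norm. We claim that
\begin{equation}\label{wiener}
\sup_{x>0}\|\lambda^j\beta(\lambda)\Phi(x\lambda)\|_A<\infty\qquad\text{for }\Phi\in\{\cJ,\cJ',\cI\},\ j=0,1.
\end{equation}
Each $\Phi(y)$ is a smooth function times one of the powers $y^{m-1}$, $y^m$, $y^{m+1}$. As $m\geq1$, this settles the range $x\leq1$. For $x\geq1$ it suffices to know that
\[
\Phi(y)=c+\re\big(e^{iy}\alpha(y)\big),\qquad|\alpha^{(l)}(y)|\lesssim_l y^{-l},\qquad y\geq\tfrac12.
\]
For $\cJ$ and $\cJ'$ this is the standard Bessel asymptotic. For $\cI$ it follows from Bessel's equation, which gives $\cI(y)=c-\cJ'(y)-\kappa\int_0^\infty(y+y')^{-2}\cJ(y+y')\,dy'$.

Integrating \eqref{wiener} in $x$, we obtain
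\[
\big\|\beta(\lambda)\big(\Phi(x\lambda)-\Phi(x'\lambda)\big)\big\|_A\lesssim\min(1,|x-x'|),\qquad\Phi\in\{\cJ,\cI\},\quad x,x'\geq0.
\]
Since $\cJ(0)=0$, it follows that
\[
\int_\R|k_N^\Phi(t,r,\rho)-k_N^\Phi(t,r',\rho)|\,dt\lesssim N^{-1}\min(1,N|r-r'|)\min(1,N\rho).
\]
Now $\int_0^\infty\min(1,N\rho)\rho^{\sigma-2}d\rho\lesssim N^{1-\sigma}$ and $\sum_NN^{-\sigma}\min(1,N|r-r'|)\lesssim|r-r'|^\sigma$. This proves \eqref{spaceholder}. For \eqref{timeholder}, let $\delta=|t-t'|$ and apply \eqref{spaceholder} to both sides of
\[
\int_r^{r+\delta}\big(v(t,\rho)-v(t',\rho)\big)d\rho=\int_{t'}^t\big(V(t'',r+\delta)-V(t'',r)\big)dt''.
\]

A general $G$ is an almost everywhere limit of smooth, compactly supported $G_j$ with $\|G_j\|_{\sigma-2}\leq\|G\|_{\sigma-2}$. The kernel bound with $r'=0$ lets us pass to the limit in the formulas for $v$ and $V$ by dominated convergence.
\end{proof}

\begin{rem}
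We have $|\Phi(\lambda r)-\Phi(\lambda r')|\lesssim\min(1,\lambda|r-r'|)$ for $\Phi=\cJ,\cI$. Cauchy--Schwarz in $\lambda$ and the density of smooth data then show that radial $\dot H^{s+1/2}\times\dot H^{s-1/2}$ embeds in $X^s$, as stated in the introduction.
\end{rem}

By finite speed of propagation, the values of $v$ and $V$ on $\Gamma_T$ depend only on $G|_{\Gamma_T}$. We may thus apply $K$ to functions defined only on $\Gamma_T$. The next lemma allows potentials that are small compared with $r^{-2}$ near the origin.

\begin{lem}\label{potential}
For each $\sigma\in(0,1)$ there is $\eps_\sigma>0$ with the following property. Let $\omega\geq0$ be bounded on $(0,1]$, with $\limsup_{r\to0}\omega(r)<\eps_\sigma$. Then there is $\Lambda=\Lambda(\sigma,\omega)$ such that, for functions on any $\Gamma_T$,
\[
|G|\leq r^{-2}\omega(r)|w|\quad\Longrightarrow\quad\|e^{-\Lambda t}KG\|_\sigma\leq\tfrac12\|e^{-\Lambda t}w\|_\sigma.
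\]
\end{lem}

\begin{proof}
Assume $\|e^{-\Lambda t}w\|_\sigma=1$ and fix $(t,r)$. Only times $t'\leq t$ matter, and for these
\[
e^{-\Lambda t}|G(t',\rho)|\leq\omega(\rho)\rho^{\sigma-2}e^{-\Lambda(t-t')}.
\]
Split $G$ into its parts on $\{\rho\leq\delta\}$, on $\{\rho>\delta,\ t'\leq t-h\}$, and on the rest. Apply Lemma~\ref{linear} to the first two parts with exponent $\sigma$. Apply it to the third with exponent $\sigma'=(1+\sigma)/2$. That part vanishes before time $t-h$, so it contributes $O(\|\omega\|_\infty\delta^{\sigma-\sigma'}\min(r,h)^{\sigma'})$. Altogether
\[
e^{-\Lambda t}r^{-\sigma}|KG(t,r)|\leq C_\sigma\Big(\sup_{\rho\leq\delta}\omega(\rho)+\|\omega\|_\infty e^{-\Lambda h}+\|\omega\|_\infty(h/\delta)^{\sigma'-\sigma}\Big).
\]
Take $\eps_\sigma=1/(4C_\sigma)$, and choose $\delta$, $h$ and $\Lambda$ in this order.
\end{proof}

We turn to the homogeneous problem. Given $g\in X^s$, extend $g_0$ to an odd function and $g_1$ to an even function, and let $h=(g_0+g_1)/2$. Put
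\[
S_0g(t,r)=h(t+r)-h(t-r),\qquad Sg=S_0g-K(\kappa r^{-2}S_0g).
\]
The function $S_0g$ solves the one dimensional wave equation, and the primitive of its velocity is $h(t+r)+h(t-r)-2h(t)$. Together they form a continuous curve in $X^s$ starting at $g$. Hence $Sg$ solves the linear part of \eqref{1DNLW}, and the Duhamel formula for \eqref{1DNLW} is
\begin{equation}\label{duhamel}
v=Sg-K\big(r^{-a}f(v)\big).
\end{equation}
By Lemma~\ref{linear}, $Sg$ vanishes at $r=0$ and is $s$-H\"older on $\Gamma$, with constant $O([g]_{s,1})$.

\subsection{A Weighted Estimate for the Remainder}

In this subsection and the next we assume $0<s<\frac12$ and $s\geq s_c$. We fix
\[
0<\theta<\min(a,1-2s),\qquad\sigma=1-\theta/4.
\]
Thus $s<(1-\theta)/2<\sigma$. Since $a=2+s_c(p-1)$, for $r\leq1$ we have
\begin{equation}\label{lipschitz}
r^{-a}|f(y)-f(y')|\leq p\,r^{-2}\big(r^{-s}\max(|y|,|y'|)\big)^{p-1}|y-y'|.
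\end{equation}
The following a priori bound is the main step of the paper.

\begin{prop}\label{apriori}
There is $\eta_0\in(0,1)$, depending only on $d,p,s,\theta$, with the following property. Let $\eta\leq\eta_0$, and let $z$ be a function on $\Gamma$ with
\begin{equation}\label{small}
|z(t,r)|\leq\eta r^s,\qquad|z(t,r)-z(t',r')|\leq\eta\big(|t-t'|+|r-r'|\big)^s.
\end{equation}
Let $\varphi\in C_c^\infty((0,\infty))^2$. Suppose that $w$ is continuous on $\Gamma_T$, that $\|w\|_\sigma<\infty$, and that
\begin{equation}\label{weq}
w=S\varphi-K\big(r^{-a}[f(z+w)-f(z)]\big)\qquad\text{on }\Gamma_T.
\end{equation}
Then $|w|\leq C_\varphi r^{(1-\theta)/2}$ on $\Gamma_T$, where $C_\varphi$ does not depend on $T$, $z$ or $w$.
\end{prop}

\begin{proof}
Write $\partial_\pm=\partial_t\pm\partial_r$ and $W=r^{-s_c}w$, and define the densities
\[
P=r^\theta(\partial_+w)^2,\qquad Q=r^{\theta-2}w^2+r^{\theta-a}|w|^{p+1}=r^{\theta-2}w^2\big(1+|W|^{p-1}\big).
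\]

\textbf{Step 1: qualitative bounds.} We have $\partial_-\partial_+w=G$, where
\[
G=-\kappa r^{-2}w-r^{-a}[f(z+w)-f(z)].
\]
This function is continuous, and it is $O(r^{\sigma-2})$ by \eqref{lipschitz}. The difference $w-S_0\varphi$ vanishes for $t\leq 0$ and solves the same equation, with $G$ extended by zero. Integrating along incoming rays gives
\[
\partial_+w(t,r)=(\varphi_0+\varphi_1)'(t+r)+\int_0^tG(t',r+t-t')\,dt'.
\]
So $\partial_+w$ is continuous and $O(r^{\sigma-1})$. In particular $w$ is $C^1$ along outgoing rays, $\partial_+w$ is $C^1$ along incoming rays, and
\begin{equation}\label{axis}
P+Q=O(r^{\theta/2}).
\end{equation}
The constants in this step may depend on $w$. Those below do not.

\textbf{Step 2: the multiplier.} Let $\cN=f(z+w)-f(z)-f(w)$. Multiplying the equation by $r^\theta\partial_+w$ gives
\begin{align}\label{identity}
&\partial_-\big(\tfrac12P\big)+\partial_+\big(\tfrac\kappa2r^{\theta-2}w^2+r^{\theta-a}F(w)\big)\\
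&\qquad+\tfrac\theta2r^{-1}P+\tfrac{\kappa(2-\theta)}2r^{\theta-3}w^2+(a-\theta)r^{\theta-a-1}F(w)=-r^{\theta-a}\cN\,\partial_+w.\nonumber
\end{align}
From $2r^{\theta-2}w\,\partial_+w\leq r^{\theta-3}w^2+r^{-1}P$ we also get the Hardy inequality
\begin{equation}\label{hardy}
\partial_+(r^{\theta-2}w^2)+(1-\theta)r^{\theta-3}w^2\leq r^{-1}P.
\end{equation}

Fix $(t_0,r_0)\in\Gamma_T$ and let
\[
D=\{(t,r)\in\Gamma:\ t-r\leq t_0-r_0,\ t+r\leq t_0+r_0\}\subseteq\Gamma_T.
\]
Two null sides of $D$ meet at $(t_0,r_0)$: the side $C_{out}$ on which $t-r$ is constant, and the side $C_{in}$ on which $t+r$ is constant. The rest of the boundary lies in $\{t=0\}\cup\{r=0\}$. Set
\[
\cE=\int_{C_{out}}P\,dr+\int_{C_{in}}Q\,dr+\iint_D\frac{P+Q}r\,dr\,dt,\qquad\cE_0=\int_0^1(P+Q)(0,r)\,dr.
\]
Then $\cE$ is finite by \eqref{axis}, and $\cE_0$ depends only on $\varphi$. Add $\theta/4$ times \eqref{hardy} to \eqref{identity} and integrate over $D\cap\{r>\eps\}$. The boundary terms on $r=\eps$ tend to zero by \eqref{axis}. Since $\kappa\geq0$ and $\theta<\min(a,1)$, we obtain
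\begin{equation}\label{energy}
\cE\lesssim\cE_0+\Big|\iint_Dr^{\theta-a}\cN\,\partial_+w\,dr\,dt\Big|.
\end{equation}

\textbf{Step 3: the error term.} Let $c=\min(1,p-1)$. We claim that the last term in \eqref{energy} is $O(\eta^c(\cE+\cE_0))$. We shall use $|z|\leq\eta r^{s_c}$ and the inequality
\begin{equation}\label{acceptable}
r^{\theta-2}|w|\,(1+|W|)^{(p-1)/2}\,|\partial_+w|\lesssim r^{-1}\sqrt{PQ}\leq r^{-1}(P+Q).
\end{equation}

\emph{Case 1: $p\leq3$.} Write $\cN=\int_0^w(f'(z+y)-f'(y))\,dy$. This gives $|\cN|\lesssim|z|^{p-1}|w|$ if $p\leq2$, and $|\cN|\lesssim|z|^{p-1}|w|+|z||w|^{p-1}$ if $p>2$. As $p-2\leq(p-1)/2$, in both cases
\begin{equation}\label{Nbound}
r^{-a}|\cN|\lesssim\eta^cr^{-2}|w|(1+|W|)^{(p-1)/2}.
\end{equation}
The claim follows from \eqref{acceptable}.

\emph{Case 2: $p>3$.} Since $s_c<\frac12$, we must have $d=3$, $p<5$ and $s_c=\frac{p-3}{p-1}$. Treating $|z|\leq|w|$ and $|z|>|w|$ separately, we find
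\[
|\cN-f'(w)z|\lesssim z^2|w|^{p-2}+|z|^{p-1}|w|.
\]
As $p-3\leq(p-1)/2$, this difference obeys the bound \eqref{Nbound}. It remains to estimate the integral of $r^{\theta-a}f'(w)z\,\partial_+w$.

The region $D$ is a union of outgoing segments. Each starts on $\{t=0\}$ or $\{r=0\}$ and ends on $C_{in}$. Fix one and parametrize it by $r$. Let $\zeta(r)$ be the restriction of $z$ to it, extended to $\R$ by its values at the two endpoints. By \eqref{small}, $\zeta$ is $s_c$-H\"older on $\R$ with constant $O(\eta)$. Its mollification $\zeta_\delta$ at any scale $\delta>0$ therefore satisfies
\[
|\zeta-\zeta_\delta|\lesssim\eta\delta^{s_c},\qquad|\partial_r\zeta_\delta|+|\partial_\delta\zeta_\delta|\lesssim\eta\delta^{s_c-1}.
\]
For $y\neq0$ put
\[
\xi=r^{-s_c}|y|,\qquad\delta(r,y)=r\xi^{-(p-1)/2}=(r/|y|)^{(p-1)/2},\qquad Z(r,y)=\zeta_{\delta(r,y)}(r).
\]
Then $\delta^{s_c}=r^{s_c}\xi^{(3-p)/2}$, $\delta^{s_c-1}=r^{s_c-1}\xi$ and $|\partial_r\delta|\lesssim\delta/r$. Hence
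\begin{equation}\label{Zbounds}
|\zeta-Z|\lesssim\eta r^{s_c}\xi^{(3-p)/2},\qquad r|\partial_rZ|\lesssim\eta r^{s_c}\big(\xi+\xi^{(3-p)/2}\big).
\end{equation}
Define
\[
\Psi(r,y)=r^{\theta-a}\int_0^yf'(y')Z(r,y')\,dy'.
\]
Note that $r^{\theta-a}f'(y)=pr^{\theta-2}\xi^{p-1}$. By \eqref{Zbounds}, the integrand and its $r$-derivative extend continuously by zero to $y'=0$, so $\Psi$ is $C^1$. Along the segment, at $y=w$, the same bounds give
\begin{gather*}
|\Psi|+r|\partial_r\Psi|\lesssim\eta r^{\theta-2+2s_c}\big(|W|^{(p+3)/2}+|W|^p+|W|^{p+1}\big)\lesssim\eta Q,\\
|r^{\theta-a}f'(w)z-\partial_y\Psi|\lesssim\eta r^{\theta-2}|w|\,|W|^{(p-1)/2}.
\end{gather*}
In the first line we used that all three exponents lie in $[2,p+1]$. The chain rule and \eqref{acceptable} now yield
\[
r^{\theta-a}f'(w)z\,\partial_+w=\frac d{dr}\Psi(r,w)+O\Big(\eta\,\frac{P+Q}r\Big).
\]
Integrate this along the segment. Each endpoint contributes $O(\eta Q)$, and an endpoint on $r=0$ contributes nothing by \eqref{axis}. Integrating the resulting inequality over all segments proves the claim.

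\textbf{Step 4: conclusion.} If $\eta_0$ is small, \eqref{energy} and Step 3 give $\cE\lesssim\cE_0$. The side $C_{out}$ starts either on $r=0$, where $w$ vanishes, or at $(0,r_0-t_0)$, where $w=\varphi_0$. By Cauchy--Schwarz,
\[
|w(t_0,r_0)|\leq\|\varphi_0'\|_\infty r_0+\Big(\int_0^{r_0}r^{-\theta}dr\Big)^{1/2}\cE^{1/2}\leq C_\varphi r_0^{(1-\theta)/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{gwp}, part 1}

Let $Y$ be the Banach space of continuous functions $v$ on $\Gamma$ such that $r^{-s}v\to0$ uniformly as $r\to0$, with norm $\|\cdot\|_s$. Note that $S_0g\in Y$ for $g\in X^s$. By \eqref{lipschitz}, $r^{2-a}f(v)\in Y$ for $v\in Y$.

Suppose $r^2G\in Y$. Then $G$ is a limit in $\|\cdot\|_{s-2}$ of smooth functions vanishing near $r=0$. For such functions the pair in Lemma~\ref{linear} is Lipschitz on $\Gamma$, because $u$ is smooth and $m\geq1$. It follows from \eqref{spaceholder} that $KG\in Y$. It also follows that the pair attached to $G$ is little H\"older on $[0,R]$ and continuous in $t\in[0,1-R]$ for the norm $[\,\cdot\,]_{s,R}$. So any solution $v\in Y$ of \eqref{duhamel} satisfies Definition~\ref{solution} within $\Gamma$, with datum $g$.

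\emph{Uniqueness.} Let $(v,V)$ and $(\tilde v,\tilde V)$ be solutions on $[0,T]$ with the same datum. Extend $v-\tilde v$ by zero to $t<0$. This function and its time derivative are continuous in $t$ as distributions on $(0,\infty)$, so no source appears at $t=0$. By \eqref{removable}, none appears at $r=0$. Hence
\[
v-\tilde v=-K\big(r^{-a}[f(v)-f(\tilde v)]\big).
\]
On $\Gamma_T$ we have $r^{-s}(|v|+|\tilde v|)\to0$ uniformly as $r\to0$, since the two curves are compact in $X^s$. So \eqref{lipschitz} and Lemma~\ref{potential} give $v=\tilde v$ on $\Gamma_T$. By scaling, $v=\tilde v$ on $[0,T]\times(0,\infty)$, and then $V=\tilde V$. The same argument shows that \eqref{duhamel} has at most one solution in $Y$.

\emph{Existence.} Fix $\eta\in(0,\eta_0]$ with $p\eta^{p-1}<\min(\eps_s,\eps_\sigma)$. Given $g\in X^s$, choose $\varphi\in C_c^\infty((0,\infty))^2$ with $[g-\varphi]_{s,1}<\eps$. If $\eps$ is small, Lemma~\ref{linear} and \eqref{lipschitz} show that
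\[
z\mapsto S(g-\varphi)-K(r^{-a}f(z))
\]
is a contraction on a ball of radius $O(\eps)$ in $Y$. They also show that its fixed point $z$ satisfies \eqref{small}.

Take $C_\varphi>\|\varphi_0'\|_\infty$ as in Proposition~\ref{apriori}. Let $b(r)=2C_\varphi r^{(1-\theta)/2}$ and $\pi w=\max(-b,\min(w,b))$, and consider the truncated equation
\begin{equation}\label{truncated}
w=S\varphi-K\big(r^{-a}[f(z+\pi w)-f(z)]\big).
\end{equation}
By \eqref{lipschitz}, the source is a Lipschitz function of $w$ with constant $r^{-2}\omega(r)$, where
\begin{equation}\label{omega}
\omega(r)=p\big(\eta+r^{-s}b(r)\big)^{p-1}\longrightarrow p\eta^{p-1}\qquad\text{as }r\to0.
\end{equation}
Also $\|S\varphi\|_\sigma<\infty$. By Lemma~\ref{potential} and the contraction mapping principle, \eqref{truncated} has a continuous solution on all of $\Gamma$ with $\|w\|_\sigma<\infty$.

Since $\sigma>(1-\theta)/2$, the quotient $w/b$ extends continuously to the closure of $\Gamma$. So $M(T)=\sup_{\Gamma_T}|w|/b$ is continuous, and $M(0)\leq\frac12$. If $M(T)\leq1$, then $w$ solves \eqref{weq} on $\Gamma_T$, and Proposition~\ref{apriori} gives $M(T)\leq\frac12$. Therefore $M(1)\leq\frac12$, and $v=z+w\in Y$ solves \eqref{duhamel} on $\Gamma$.

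By scaling we obtain a solution on each cone $\lambda\Gamma$. These agree by uniqueness and define a solution in $X^s$ on $[0,\infty)$. Time reversal extends it to $\R$.

\emph{Dependence on the datum.} By scaling, assume $R+T=1$. If $[g-\tilde g]_{s,1}$ is small, the same $\varphi$ serves for $\tilde g$. Both solutions are then bounded by $\eta r^s+b(r)$. Lemma~\ref{potential}, with exponent $s$ and the function \eqref{omega}, gives $\|v-\tilde v\|_s\leq C[g-\tilde g]_{s,1}$. The stated estimate follows from \eqref{duhamel}, \eqref{lipschitz} and \eqref{spaceholder}. \qed

\begin{rem}
For $s>s_c$ the result also covers all locally $s$-H\"older data vanishing at $0$, which is the regularity used in \cite{Xu}. Indeed, solve in $X^{s'}$ with $s'<s$ so close to $s$ that $s'>\max(s_c,0)$ and $ps'-a\geq s-2$. Then \eqref{duhamel} and \eqref{spaceholder} show that the solution remains locally $s$-H\"older.
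\end{rem}

\subsection{Proof of Theorem~\ref{gwp}, part 2}

Let $0<s<s_c$. Fix $\phi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,3]$. For small $\eps,\rho>0$ take the datum $g=(\eps\rho^s\phi(r/\rho),0)$. Then $[g]_{s,R}\lesssim\eps$ for all $R$. For a solution $v$ with this datum, put
\[
\alpha=(\eps\rho^{s-s_c})^{-(p-1)/2},\qquad y(t,r)=\eps^{-1}\rho^{-s}v(\alpha\rho t,\rho r).
\]
For fixed $\eps$ we have $\alpha\to0$ as $\rho\to0$, and
\[
\partial_t^2y-\alpha^2\partial_r^2y+\alpha^2\kappa r^{-2}y+r^{-a}f(y)=0.
\]
Fix $T$ and assume $\alpha T\leq\frac12$. On the trapezoid where $0\leq t\leq T$ and $\operatorname{dist}(r,[1,2])\leq\alpha(T-t)$, d'Alembert's formula reads
\[
y(t,r)=1-\frac1{2\alpha}\int_0^t\!\!\int_{|r'-r|\leq\alpha(t-t')}\Big(\frac{\alpha^2\kappa\, y}{(r')^{2}}+\frac{f(y)}{(r')^{a}}\Big)\,dr'\,dt'.
\]
Let $\Theta''+f(\Theta)=0$ with $\Theta(0)=1$ and $\Theta'(0)=0$. The function $y_0=\Theta(tr^{-a/2})$ satisfies the same integral equation up to an error $O_T(\alpha)$. By Gronwall's inequality and a continuity argument, $|y-y_0|\leq\frac12$ on the trapezoid once $\alpha$ is small in terms of $T$.

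The function $\Theta$ is periodic and takes the values $1$ and $-1$. For large $T$, therefore, $y_0(T,\cdot)$ takes these values at two points of $[1,2]$ at distance $O(1/T)$. It follows that
\[
[v(\alpha\rho T)]_{s,1}\gtrsim\eps T^s.
\]
Choose $\eps$ small, then $T=\eps^{-2/s}$, and then $\rho$ small. This produces $g^j$ and $t_j$. \qed

\section{Construction of the measure for all powers}\label{secmeasure}

We prove Theorem~\ref{measure} using the three inequalities recalled in Appendix~\ref{appendix}. They are stated in finite dimensions. To apply them, replace $\int F_n(u)r^{d-1}dr$ by Riemann sums with nonnegative coefficients that converge in probability. The resulting exponential weights are bounded by $1$, so all the expectations below converge.

\subsection{Removal of the Truncation}

For $0<r'<r$ write
\[
g_0(r)-g_0(r')=(r')^m\big(u(r)-u(r')\big)+\big(1-(r'/r)^m\big)g_0(r).
\]
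Under $\mu_L$ both terms have variance $O(r-r')$, since $|\tau'(r)|=r^{-2m}$ and $\E\,g_0(r)^2\leq r$. The function $F_n$ is even and convex, so Theorem~\ref{tools}(1) gives
\begin{equation}\label{moments}
\E^{\nu_{L,n}}|g(r)-g(r')|^k\leq(Ck)^{k/2}|r-r'|^{k/2},\qquad k\geq1,\quad r,r'\geq0,
\end{equation}
with $C$ independent of $L$ and $n$. By Kolmogorov's criterion, the norms $[g]_{s',R}$ have uniformly bounded moments for $s<s'<\frac12$. Hence the family $\{\nu_{L,n}\}$ is tight on $X^s$.

Under $\mu_L$, the values of $u$ at finitely many points of $(0,L)$ form a Gaussian random walk, whose density has the form required in Theorem~\ref{tools}(3). The function $F_{n+1}-F_n$ is even, and is nonnegative and nondecreasing on $[0,\infty)$. Interpolate linearly between $F_n$ and $F_{n+1}$ and differentiate in the parameter. Theorem~\ref{tools}(3) shows that
\[
0\leq\E^{\nu_{L,n+1}}[u(r_1)\cdots u(r_k)]\leq\E^{\nu_{L,n}}[u(r_1)\cdots u(r_k)].
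\]
So all joint moments converge as $n\to\infty$. By \eqref{moments}, the limiting moments determine the finite dimensional distributions of $u$ under any weak limit point. The component $g_1$ is independent of $u$, and its law does not depend on $n$. Thus $\nu_{L,n}$ converges weakly to a measure $\nu_L$.

\subsection{The Infinite Volume Limit}

Fix $n$ and write $u(r)=U(\tau(r))$. Under $\nu_{L,n}$, the process $U$ is a Brownian motion started from $0$ at time $\tau(L)$, reweighted by
\[
\exp\Big(-\int_{\tau(L)}^\infty q(\tau)F_n(U(\tau))\,d\tau\Big),\qquad q(\tau(r))=r^{2(d-1)}.
\]
The radius $L$ enters only through the starting time. Let
\[
\psi(\tau,y)=\E\exp\Big(-\int_\tau^\infty q(\tau')F_n\big(y+B(\tau'-\tau)\big)\,d\tau'\Big)>0.
\]
Since $|f_n|\leq n$ and $q$ is integrable at infinity, $\log\psi$ is Lipschitz in $y$, uniformly for $\tau$ bounded away from $0$. It is concave in $y$ by Theorem~\ref{tools}(2). By the Feynman--Kac formula and Girsanov's theorem, $U$ is a weak solution of
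\begin{equation}\label{sde}
dU=\partial_y\log\psi(\tau,U)\,d\tau+dB,\qquad U(\tau(L))=0.
\end{equation}
The drift is bounded, so the solution is unique in law. The drift is also nonincreasing in $U$ and independent of $L$.

Let $2R\leq L\leq L'$, and take independent solutions $U,U'$ corresponding to $L,L'$. Theorem~\ref{tools}(1) gives $\E|U'(\tau(L))|\leq\tau(L)^{1/2}$. From time $\tau(L)$ until the two paths meet, monotonicity of the drift gives
\[
|U-U'|(\tau)\leq|U'(\tau(L))|+\sqrt2\,\hat B(\tau-\tau(L)),
\]
where $\hat B$ is a Brownian motion independent of $U'(\tau(L))$. By the reflection principle, the probability that they have not met by time $\tau(R)$ is at most
\[
C\tau(L)^{1/2}\big(\tau(R)-\tau(L)\big)^{-1/2}\leq C(R/L)^{(d-2)/2}.
\]
Let $U$ follow $U'$ after they meet; it still solves \eqref{sde}. Since $r\leq R$ means $\tau\geq\tau(R)$, this coupling shows that
\[
\big\|\nu_{L,n}|_{[0,R]}-\nu_{L',n}|_{[0,R]}\big\|_{TV}\leq C(R/L)^{(d-2)/2}.
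\]
Total variation is lower semicontinuous under weak convergence, so we may let $n\to\infty$. Thus $\nu_L|_{[0,R]}$ is Cauchy in total variation. By tightness, $\nu_L$ converges weakly to a measure $\nu_\infty$ satisfying \eqref{TV}. This measure is unique, because a measure on $X^s$ is determined by its restrictions.

Finally, let $\Pi$ be the Markov kernel that resamples $u$ on $[r_1,r_2]$ from the reweighted bridge in Theorem~\ref{measure}. Define $\Pi_n$ in the same way using $F_n$. The Markov property of Brownian motion gives $\nu_{L,n}\Pi_n=\nu_{L,n}$ for $L>r_2$. Let $\Phi$ be a bounded functional that is continuous for locally uniform convergence. Then so is $\Pi\Phi$, and $\Pi_n\Phi\to\Pi\Phi$ uniformly on sets where $u(r_1)$ and $u(r_2)$ are bounded. Letting $n\to\infty$ and then $L\to\infty$ gives $\nu_\infty\Pi=\nu_\infty$, which is the last assertion of Theorem~\ref{measure}. \qed

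\section{Stationary solutions and invariance}\label{secinv}

We begin with the truncated equation on a ball, where a standard Galerkin argument applies.

\begin{lem}\label{galerkin}
The equation $-\partial_t^2u+\Delta u=f_n(u)$ on the ball of radius $L$, with Dirichlet boundary conditions, defines a global flow on radial $L^2\times H^{-1}$ that preserves $\nu_{L,n}$.
\end{lem}

\begin{proof}
The flow is global because $f_n$ is Lipschitz. Let $e_j$ be the radial Dirichlet eigenfunctions, normalized in $L^2(r^{d-1}dr)$, with eigenvalues $\lambda_j^2\approx j^2$. The covariance $\tau(\max(r,r'))-\tau(L)$ of $u$ under $\mu_L$ is the radial Green function. So $\mu_L$ is the law of $(\sum\lambda_j^{-1}a_je_j,\sum b_je_j)\in L^2\times H^{-1}$, with $a_j,b_j$ independent standard Gaussians.

Let $P_N$ project onto $e_1,\dots,e_N$, and replace the nonlinearity by $P_Nf_n(P_Nu)$. The resulting flow is a finite dimensional Hamiltonian flow on the first $N$ modes and a rotation on each of the others. By Liouville's theorem it preserves $\exp(-\int F_n(P_Nu)r^{d-1}dr)\,d\mu_L$. By Gronwall's inequality it converges pointwise on $L^2\times H^{-1}$ to the full flow as $N\to\infty$. The weights converge pointwise and are bounded by $1$. Testing against bounded continuous functions completes the proof.
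\end{proof}

\begin{proof}[Proof of Theorem~\ref{stationary}]
Choose $L_j,n_j\to\infty$ so that $\nu_{L_j,n_j}\to\nu_\infty$ weakly. Lemma~\ref{galerkin} gives a stationary process $(v,V)=(v_j,V_j)$ with one-time law $\nu_{L_j,n_j}$. For $\phi\in C_c^\infty((0,L_j))$ it satisfies, in time-integrated form,
\begin{equation}\label{weak}
\begin{aligned}
\tfrac d{dt}\langle v,\phi\rangle&=-\langle V,\phi'\rangle,\\
\tfrac d{dt}\langle V,\phi'\rangle&=-\langle v,\phi''\rangle+\big\langle\kappa r^{-2}v+r^mf_{n_j}(r^{-m}v),\phi\big\rangle.
\end{aligned}
\end{equation}
Here the pairing is that of $L^2(dr)$. We show that these processes are tight.

Let $r\leq R\leq L_j-3$ and $0<\rho\leq1$. Let $\phi_r$ be a smooth probability density supported in $[r+\rho,r+2\rho]$, with $|\phi_r'|\lesssim\rho^{-2}$. By \eqref{moments}, the differences
\[
v(t,r)-\langle v(t),\phi_r\rangle\qquad\text{and}\qquad V(t,r)-\langle V(t),\phi_r-\phi_0\rangle
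\]
are $O(\rho^{1/2})$ in each $L^k(\PP)$. The function $\phi_r-\phi_0$ is the derivative of a test function that is bounded by $1$ and supported in $[\rho,R+2]$. Also $|r^mf_n(r^{-m}v)|\leq r^{-a}|v|^p$. By \eqref{weak} and \eqref{moments}, the time derivatives of both pairings are therefore $O(\rho^{-2-a})$ in $L^k(\PP)$. For $|t-t'|\leq1$, take $\rho=|t-t'|^{2\gamma}$ with $\gamma=1/(5+2a)$. Then
\[
\|(v,V)(t,r)-(v,V)(t',r)\|_{L^k(\PP)}\lesssim_{k,R}\rho^{1/2}+|t-t'|\rho^{-2-a}\lesssim|t-t'|^\gamma.
\]

Let $s<s_1<s_2<\frac12$ and $\Xi=(v,V)(t)-(v,V)(t')$. Interpolating the last bound with \eqref{moments} gives
\[
\|\Xi(r)-\Xi(r')\|_{L^k(\PP)}\lesssim_{k,R}|t-t'|^{\gamma(1-2s_2)}|r-r'|^{s_2},\qquad r,r'\leq R.
\]
Apply Kolmogorov's criterion with $k$ large, first in $r$ and then in $t$. We obtain a version of $(v_j,V_j)$ that is locally H\"older in $t$ for the norm $[\,\cdot\,]_{s_1,R}$, with moment bounds independent of $j$. Redefine the process to be constant in $r$ for $r\geq L_j-3$. By the Arzel\`a--Ascoli theorem, the laws are then tight on $C(\R;X^s)$.

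By Skorokhod's theorem we may assume that a subsequence converges almost surely. The limit $(v,V)$ is stationary, with one-time law $\nu_\infty$. Each test function in \eqref{weak} vanishes near $r=0$, and $f_n\to f$ locally uniformly. So \eqref{weak} passes to the limit, and almost every path is a solution in $X^s$.

If $s\geq s_c$, the uniqueness in Theorem~\ref{gwp} gives $(v,V)(t)=\flow(t,(v,V)(0))$. Both $(v,V)(t)$ and $(v,V)(0)$ have law $\nu_\infty$. Hence $\flow(t,\cdot)$ preserves $\nu_\infty$.
\end{proof}

\appendix

\section{Convexity and Correlation Inequalities}\label{appendix}

The following results were used in Section~\ref{secmeasure}. Proofs of the first two are in \cite{BL}. For the third, see \cite{Gin} and \cite[Chapter VIII]{Sim}.

\begin{thm}\label{tools}
\begin{enumerate}
\item (Brascamp--Lieb) Let $\mu$ be a centered Gaussian measure on $\R^N$, and let $\nu$ be a probability measure with a log-concave density with respect to $\mu$. Then $\E^\nu|\ell-\E^\nu\ell|^k\leq\E^\mu|\ell|^k$ for every linear functional $\ell$ and every $k\geq1$.
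\item (Pr\'ekopa) If $\Phi(x,y)$ is log-concave on $\R^N\times\R$, then $y\mapsto\int\Phi(x,y)\,dx$ is log-concave.
\item (Griffiths--Ginibre) Let $\nu$ be a probability measure on $\R^N$, with finite moments, proportional to $\exp(\sum_{i<j}J_{ij}x_ix_j)\prod_id\lambda_i(x_i)$. Assume that $J_{ij}\geq0$ and that each $\lambda_i$ is even. Let $A$ and $B$ be products of polynomially bounded functions of single coordinates, each of which is even or odd, and is nonnegative and nondecreasing on $[0,\infty)$. Then $\E^\nu A\geq0$ and $\E^\nu[AB]\geq\E^\nu A\cdot\E^\nu B$.
\end{enumerate}
\end{thm}

\end{document}
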